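# Low-rank posterior approximation: optimality for every divergence, and sharp bounds for log-concave likelihoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carere and Lie proved that spectral truncation is the best rank-$r$ update of the prior covariance in a linear Gaussian inverse problem, for a class of smooth spectral losses. We prove that it is optimal among all rank-$r$ modifications of the prior, Gaussian or not, for every divergence that satisfies the data-processing inequality. For strictly convex $f$-divergences we determine all minimisers. We then treat non-Gaussian posteriors with log-concave likelihood. A lower bound on the Hessian makes the Gaussian error a lower bound in every such divergence. An upper bound on the Hessian makes it an upper bound in every Rényi divergence, achieved by an explicit approximation. That upper bound is quadratic in the discarded eigenvalues, and we show that ridge approximations cannot attain it.

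## 1. Known results and what is new

Consider data $y=Gx+\zeta\in\mathbb R^n$, with prior $N(0,C)$ on a separable Hilbert space and noise $\zeta\sim N(0,C_{\rm obs})$. Let $(a_i,w_i)$, with $a_1\ge a_2\ge\dots$, be the eigenpairs of the prior-preconditioned Hessian $C^{1/2}G^*C_{\rm obs}^{-1}GC^{1/2}$. Put
$$C_r=C-\sum_{i\le r}\frac{a_i}{1+a_i}\,C^{1/2}w_i\otimes C^{1/2}w_i .$$

**Gaussian approximations.** Spantini et al. [1] proved that $C_r$ is optimal in finite dimensions. The main theorem of Carere and Lie [2] extends this to Hilbert spaces, in the following form.

- The mean is fixed. The competing covariances are $C-KK^*>0$, with $\operatorname{rank}K\le r$ and $\operatorname{ran}K\subset\operatorname{ran}C$.
- The losses are sums $\sum_i\psi(\lambda_i)$ over the eigenvalues of the Feldman–Hájek operator, with smoothness, monotonicity and growth conditions on $\psi$. This covers both Kullback–Leibler (KL) divergences and the Rényi divergences of order in $(0,1)$, hence also the corresponding Amari divergences and the Hellinger distance.
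- The minimiser is unique exactly when $a_{r+1}=0$ or $a_r>a_{r+1}$.

Their sequel [3] treats a different problem, in which the map from data to posterior mean must also have low rank.

**Ridge approximations.** A ridge measure has a density with respect to the prior that depends on $r$ linear functionals. Zahm et al. [4] bounded the KL error of ridge approximations, and noted that their construction is KL-optimal in a centred Gaussian example. Li, Marzouk and Zahm [5] gave bounds for the Amari divergences of order in $(0,1]$. Li et al. [6] gave upper and lower KL bounds in terms of posterior moments and Fisher information, with an upper bound that is exact for Gaussians. Baptista, Hosseini and Hsu [7] study this class, and its version with nonlinear features, on function spaces.

**New results.** To my knowledge, the following have not been proved before.

1. Theorem 1 contains the optimality and uniqueness statements of [2] for all the divergences listed above, and its optimality statement for all spectral losses. It extends optimality to every data-processing divergence, including total variation, Jensen–Shannon, $\chi^2$ and all Rényi orders. The competitors form a nonparametric class that contains all Gaussian rank-$r$ updates and all ridge measures. Banach parameter spaces and Hessians of infinite rank are allowed.
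2. Theorem 2 extends the error formula of [2] to log-concave likelihoods, as sharp lower and upper bounds.
3. Proposition 4 shows that no ridge update of the prior can satisfy the upper bound of Theorem 2 in general, even up to a constant factor.

## 2. Setting and statements

### Prior and Hessian

Let $\mu$ be a centred nondegenerate Gaussian measure on a separable Banach space $X$, and let $\mu^b$ be its translate by $b$. Let $E\subset X$ be its Cameron–Martin space, with inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$.

For $\ell\in X^*$, define $\ell^\sharp\in E$ by $\ell(h)=\langle\ell^\sharp,h\rangle$. The map $\ell^\sharp\mapsto\ell$ extends to an isometry $h\mapsto\hat h$ from $E$ into $L^2(\mu)$. For every orthonormal basis $(u_i)$ of $E$, the $\hat u_i$ are independent standard normal variables, and $x=\sum_i\hat u_i(x)u_i$ almost surely. See [8] for these facts and for the Cameron–Martin and Feldman–Hájek theorems.

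Write $N_E(m,S)$ for the Gaussian measure with mean $m$ and $\operatorname{Var}\ell=\langle S\ell^\sharp,\ell^\sharp\rangle$.

Throughout, $1\le r<\dim E$, and $A\ge0$ is a self-adjoint Hilbert–Schmidt operator on $E$. List its nonzero eigenvalues as $a_1\ge a_2\ge\dots$, followed by zeros if there are only finitely many. Choose corresponding orthonormal eigenvectors $e_i$, and put
$$A_r=\sum_{i\le r}a_i\,e_i\otimes e_i,\qquad B=I-(I+A)^{-1},\qquad \beta_i=\frac{a_i}{1+a_i}.$$

In the setting of Section 1, take $\langle Ah,h\rangle=\|C_{\rm obs}^{-1/2}Gh\|^2$ and $e_i=C^{1/2}w_i$. The posterior is then $N_E(m,(I+A)^{-1})$, and $N(m,C_r)=N_E(m,(I+A_r)^{-1})$.

### Competitors

**Definition.** $\mathcal U_r$ is the set of Borel probability measures $\nu$ on $X$ for which there are $b\in X$ and a subspace $W\subset X$, with $\dim W\le r$, such that $\nu$ and $\mu^b$ have the same image in $X/W$.

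Thus one may translate a prior sample and then move it along $r$ fixed directions by any rule, nonlinear or random. The class is translation invariant. It contains:

- every Gaussian measure, with any mean, whose covariance differs from the prior covariance by an operator of rank at most $r$ (take $W$ to be the range of that operator);
- every ridge measure $\omega(\hat u_1,\dots,\hat u_r)\,\mu$ (take $W=\operatorname{span}(u_1,\dots,u_r)$). This includes the rank-$r$ precision updates of [2].

### Losses

A *divergence* is a function $D(P\|Q)\in[0,\infty]$ of pairs of probability measures on standard Borel spaces such that $D(KP\|KQ)\le D(P\|Q)$ for every Markov kernel $K$. Exchanging the arguments gives another divergence. Every $f$-divergence $D_f$, with $f$ convex and $f(1)=0$, is an example.

For $\alpha\in\mathbb R$, put $\kappa=\alpha(\alpha-1)$, and define $f_\alpha$ by $f_\alpha''(t)=t^{\alpha-2}$ and $f_\alpha(1)=f_\alpha'(1)=0$. Set
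$$R_\alpha=\kappa^{-1}\log(1+\kappa D_{f_\alpha}),$$
with $R_\alpha=D_{f_\alpha}$ when $\kappa=0$. Then $R_1(P\|Q)=\mathrm{KL}(P\|Q)$ and $R_0(P\|Q)=\mathrm{KL}(Q\|P)$. For equivalent measures and $\kappa\ne0$,
$$R_\alpha(P\|Q)=\kappa^{-1}\log\int(dP/dQ)^\alpha\,dQ .$$
These are the Rényi divergences of all finite positive orders, in both directions, normalised as in [2].

The errors will be expressed through the *tail pair*
$$P_r=\bigotimes_{i>r}N\big(0,(1+a_i)^{-1}\big),\qquad Q_r=\bigotimes_{i>r}N(0,1).$$
As checked in Section 3,
$$R_\alpha(P_r\|Q_r)=\sum_{i>r}g_\alpha(a_i),\qquad g_\alpha(a)=\int_0^a\frac{t\,dt}{2(1+t)(1+\alpha t)},\tag{1}$$
where $g_\alpha(a)=\infty$ if $1+\alpha a\le0$.

### Gaussian posteriors

**Theorem 1.** Let $\pi=N_E(m,(I+A)^{-1})$ with $m\in X$, and let $\nu_r=N_E(m,(I+A_r)^{-1})$.

**(a)** For every $\nu\in\mathcal U_r$ there is a Markov kernel $K$ with $K\pi=\pi$ and $K\nu=\nu_r$. For every divergence $D$,
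$$\min_{\nu\in\mathcal U_r}D(\pi\|\nu)=D(\pi\|\nu_r)=D(P_r\|Q_r).$$

**(b)** Let $D=D_f$ with $f$ strictly convex, or let $D=R_\alpha$, and suppose that the minimum is finite. The minimisers in $\mathcal U_r$ are exactly the measures $\nu_r$ given by the possible choices of $e_1,\dots,e_r$. The minimiser is unique if and only if $a_{r+1}=0$ or $a_r>a_{r+1}$.

**(c)** Let $M$ be self-adjoint on $E$, of rank at most $r$, with $I+M$ positive and invertible. Let $\lambda_i(M)$ be the eigenvalues of
$$\Lambda_M=(I+M)^{-1/2}(I+A)^{-1}(I+M)^{-1/2}-I .$$
If $\psi:(-1,\infty)\to[0,\infty]$ is nonincreasing on $(-1,0]$ and $\psi(0)=0$, then
$$\sum_i\psi(\lambda_i(M))\ge\sum_{i>r}\psi(-\beta_i).$$
Equality holds when $I+M=(I+A_r)^{-1}$.

The operator $\Lambda_M$ is unitarily equivalent to the Feldman–Hájek operator used in [2]. So (c) covers all the spectral losses of that paper, without its smoothness, growth or sign restrictions. For bounded $A\ge0$, the Hilbert–Schmidt assumption is exactly the condition for $\pi$ to be equivalent to $\mu^m$.

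### Log-concave likelihoods

Now let $d\pi\propto e^{-\Phi}d\mu$, where $\Phi:X\to\mathbb R$ is continuous and convex. Write $\Phi''\ge A$ if $h\mapsto\Phi(h)-\frac12\langle Ah,h\rangle$ is convex on $E$, and $\Phi''\le A$ if it is concave. We use the same notation for functions on $\mathbb R^n$. No differentiability is assumed.

By Hahn–Banach, $\Phi$ has a continuous affine minorant. Hence $\pi$ is well defined and $d\pi/d\mu\in L^2(\mu)$. The functional $h\mapsto\int\hat h\,d\pi$ is therefore bounded on $E$. It equals $\langle m,\cdot\rangle$ for some $m\in E$, which is the posterior mean.

Split $x=w+z$, where $w=\sum_{i\le r}\hat e_i(x)e_i$. Define $\nu_r^\Phi\in\mathcal U_r$ in two steps:

1. Draw $z$ from its law under the translated prior $\mu^m$.
2. Draw $w$ from the $r$-dimensional conditional posterior $\pi(dw\mid z)\propto e^{-\Phi(w+z)-|w|^2/2}\,dw$.

If $\Phi$ is quadratic with Hessian $A$, then $\nu_r^\Phi=\nu_r$.

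**Theorem 2.** Let $\Phi$ be continuous and convex.

**(a)** If $\Phi''\ge A$, then for every $\nu\in\mathcal U_r$ and every divergence $D$,
$$D(\pi\|\nu)\ge D(P_r\|Q_r).$$

**(b)** If $\Phi''\le A$, then for every $\alpha\in\mathbb R$,
$$R_\alpha(\pi\|\nu_r^\Phi)\le\sum_{i>r}g_\alpha(a_i).$$
For $\alpha\ge0$, which includes both KL divergences, the right side is at most $\frac14\sum_{i>r}a_i^2$.

For example, logistic regression has $\Phi(x)=\sum_{k=1}^n\log(1+e^{-y_k\ell_k(x)})$, with $y_k=\pm1$ and $\ell_k\in X^*$. Part (b) applies with $\langle Ah,h\rangle=\frac14\sum_k\ell_k(h)^2$, whatever the labels are.

**Corollary 3.**

**(a)** Suppose $\langle Ah,h\rangle=\|Gh\|^2$ for a bounded operator $G$ from $X$ to a Hilbert space. Then, with $\Phi$ ranging over continuous convex functions,
$$\max_{\Phi''\le A}\ \inf_{\nu\in\mathcal U_r}R_\alpha(\pi\|\nu)=\sum_{i>r}g_\alpha(a_i)=\min_{\Phi''\ge A}\ \inf_{\nu\in\mathcal U_r}R_\alpha(\pi\|\nu).$$

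**(b)** If $A\le\Phi''\le LA$ with $L\ge1$, and $\alpha\ge0$, then
$$R_\alpha(\pi\|\nu_r^\Phi)\le L^2\inf_{\nu\in\mathcal U_r}R_\alpha(\pi\|\nu).$$

*Proof.* For (a), Theorem 2 gives both inequalities, and Theorem 1 gives equality for $\Phi=\frac12\|Gx\|^2$. For (b), apply Theorem 2(a) with $A$ and Theorem 2(b) with $LA$. A change of variable in (1) gives $g_\alpha(La)\le L^2g_\alpha(a)$. ∎

**Proposition 4.** Let $\mu=N(0,I_2)$ and $r=1$. There are $c>0$ and smooth convex functions $\Phi_\varepsilon$, with $\Phi_\varepsilon''\le A=\operatorname{diag}(1,\varepsilon^2)$, such that for all small $\varepsilon>0$ the posteriors $\pi_\varepsilon$ satisfy
$$\mathrm{KL}(\pi_\varepsilon\|\nu_1^{\Phi_\varepsilon})\le\varepsilon^4/4,\qquad \mathrm{KL}(\pi_\varepsilon\|\nu)\ge c\,\varepsilon^2 .$$
The second inequality holds for every translate $\nu$ of every rank-one ridge measure.

## 3. Tools

### Comparison of pairs of measures

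Let $\|\cdot\|$ denote the total variation norm of a signed measure. Write $(P,Q)\succeq(P',Q')$ if
$$\|sP-tQ\|\ge\|sP'-tQ'\|\qquad\text{for all }s,t\ge0 .$$
We use three standard facts.

**(F1)** *Blackwell's theorem for dichotomies* [9; 10, Ch. 10]. On standard Borel spaces, $(P,Q)\succeq(P',Q')$ if and only if some Markov kernel satisfies $KP=P'$ and $KQ=Q'$.

**(F2)** With $f''$ the second derivative of $f$ as a measure,
$$D_f(P\|Q)=\frac12\int_{(0,\infty)}\big(\|P-tQ\|-|1-t|\big)\,f''(dt).$$
This follows by Tonelli's theorem from
$$f(u)-f'_+(1)(u-1)=\int_{(0,1]}(t-u)_+f''(dt)+\int_{(1,\infty)}(u-t)_+f''(dt).$$

**(F3)** If $\sigma$-fields $\mathcal F_n$ increase to $\mathcal F$, then $\|sP-tQ\|$ computed on $\mathcal F_n$ increases to its value on $\mathcal F$, by martingale convergence. By (F2) and monotone convergence, the same holds for every $D_f$ and every $R_\alpha$.

Let $\varphi_S$ denote the density of $N(0,S)$, and let $\varphi=\varphi_I$. In one dimension,
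$$\int\varphi_{1/(1+a)}^\alpha\,\varphi^{1-\alpha}=(1+a)^{\alpha/2}(1+\alpha a)^{-1/2}$$
if $1+\alpha a>0$, and the integral is infinite otherwise. Taking logarithms and differentiating in $a$ gives $R_\alpha(\varphi_{1/(1+a)}\|\varphi)=g_\alpha(a)$. The cases $\alpha=0,1$ are the usual Gaussian KL formulas. Additivity over finite products and (F3) now give (1).

### Marginals

The finite-dimensional case of the next lemma is classical; see [11].

**Lemma 5.** Let $d\pi\propto e^{-\Phi}d\mu$, with $\Phi$ continuous and convex. Let $u_1,\dots,u_k\in E$ be orthonormal, and put $S_{ij}=\langle(I+A)^{-1}u_i,u_j\rangle$. Under $\pi$, the vector $(\hat u_1,\dots,\hat u_k)$ has a density $e^{-V}$ with $V$ finite and $V''\ge I$. Moreover,
$$\Phi''\ge A\ \Rightarrow\ V''\ge S^{-1},\qquad \Phi''\le A\ \Rightarrow\ V''\le S^{-1}.$$

*Proof.* The bound $V''\ge I$ is the first implication with $A=0$. Extend the $u_i$ to an orthonormal basis.

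First let $E=\mathbb R^n$. Write $\pi=\omega\,N(0,(I+A)^{-1})$. The function $\omega$ is log-concave under the first hypothesis and log-convex under the second. A vector with law $N(0,(I+A)^{-1})$ can be written as $JU+Z$, where $U\sim N(0,S)$ consists of its first $k$ coordinates, $J$ is linear, and $Z$ is Gaussian and independent of $U$. Hence
$$e^{-V(u)}=\varphi_S(u)\,\mathbb E\,\omega(Ju+Z).$$
The expectation is positive, and it is finite because $\Phi$ has an affine minorant. In the first case it is log-concave in $u$, by Prékopa's theorem that marginals of log-concave functions are log-concave. In the second case it is log-convex, by Hölder's inequality.

Now let $\dim E=\infty$, and put $\Pi_nx=\sum_{i\le n}\hat u_i(x)u_i$. On $E$, let $\Pi_n$ denote the corresponding orthogonal projection. For $u\in\operatorname{span}(u_1,\dots,u_k)\cong\mathbb R^k$, set
$$p_n(u)=\varphi(u)\int e^{-\Phi(u+\Pi_nx-\Pi_kx)}\,\mu(dx).$$
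The integrands converge almost surely as $n\to\infty$, by continuity of $\Phi$. They are bounded in $L^2(\mu)$: if $\Phi\ge\ell+\text{const}$ with $\ell\in X^*$, then $\ell(\Pi_nx-\Pi_kx)$ is centred Gaussian with variance at most $|\ell^\sharp|^2$. So $p_n$ converges pointwise to a finite, positive, unnormalised version of the marginal density.

The finite-dimensional case applies to $p_n$, with $\Pi_nA\Pi_n$ in place of $A$. These operators converge to $A$ in norm, so the corresponding matrices converge to $S$. Convexity and concavity pass to pointwise limits. ∎

### A comparison lemma

**Lemma 6.** Let $\Gamma=\operatorname{diag}(c_1,\dots,c_n)\ge0$. Let $P$ have density $p=e^{-V}$ on $\mathbb R^n$, with $V$ finite and $V''\ge I+\Gamma$. Then for every $b\in\mathbb R^n$,
$$\big(P,\,N(b,I)\big)\succeq\big(N(0,(I+\Gamma)^{-1}),\,N(0,I)\big).$$

*Proof.* For $n=1$ we use the classical argument of comparing densities that cross twice. Put $\sigma^2=1/(1+c_1)\le1$. For any probability measures,
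$$\|sP-tQ\|=2\sup_J\big(sP(J)-tQ(J)\big)-s+t,$$
where $J$ ranges over Borel sets. For the Gaussian pair on the right side of the claim, the supremum is attained at $\emptyset$, at $\mathbb R$, or at an interval $J=[-\tau,\tau]$ with $\tau>0$. Only the last case needs an argument.

Every translate of $J$ satisfies $N(b,1)(u+J)\le N(0,1)(J)$. It therefore suffices to find $u$ with
$$P(u+J)\ge\delta:=N(0,\sigma^2)(J).$$
Since $V$ is continuous and strongly convex, there is a $u$ with $V(u-\tau)=V(u+\tau)$. The function $\omega(x)=p(u+x)/\varphi_{\sigma^2}(x)$ is log-concave and takes a common value $\omega_0$ at $\pm\tau$. So $\omega\ge\omega_0$ on $J$, and $\omega\le\omega_0$ outside $J$. Thus
$$P(u+J)\ge\omega_0\delta,\qquad 1-P(u+J)\le\omega_0(1-\delta).$$
The first inequality suffices if $\omega_0\ge1$, and the second if $\omega_0\le1$.

For $n>1$, write $x=(x',x_n)$ and $p(x)=p_1(x')p_2(x_n\mid x')$. Each conditional density $p_2$ satisfies the one-dimensional hypothesis with $c_n$. By Lemma 5, $p_1$ satisfies the hypothesis in dimension $n-1$.

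Factor the densities of $N(b,I)$, $N(0,(I+\Gamma)^{-1})$ and $N(0,I)$ in the same way, as $q_1q_2$, $\bar p_1\bar p_2$ and $\bar q_1\bar q_2$. Their second factors do not depend on $x'$. Apply the one-dimensional case for each fixed $x'$, and then the induction hypothesis for each fixed $x_n$:
$$\iint|s\,p_1p_2-t\,q_1q_2|\ \ge\ \iint|s\,p_1\bar p_2-t\,q_1\bar q_2|\ \ge\ \iint|s\,\bar p_1\bar p_2-t\,\bar q_1\bar q_2|.\qquad∎$$

## 4. The lower bound

We prove that
$$(\pi,\nu)\succeq(P_r,Q_r)\qquad\text{for all }\nu\in\mathcal U_r,\tag{2}$$
under the hypotheses of either Theorem 1 or Theorem 2(a). By (F1), this proves Theorem 2(a).

In Theorem 1 we translate so that $m=0$. In both settings $\pi$ is then equivalent to $\mu$.

**Step 1: coordinates on which $\nu$ is a shifted prior.** Let $b$ and $W$ be as in the definition of $\mathcal U_r$, and let $q:X\to X/W$ be the quotient map. The Cameron–Martin space of $q_*\mu$ is $q(E)$.

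If $b\notin E+W$, then $q_*\nu\perp q_*\mu$ by the Cameron–Martin theorem. Hence $\nu\perp\pi$, so $\|s\pi-t\nu\|=s+t$, and (2) holds. Otherwise we may take $b\in E$.

Put $W_0=W\cap E$ and $F=E\ominus W_0$. A vector $h\in E$ is orthogonal to all $\ell^\sharp$ with $\ell|_W=0$ exactly when $h\in W$. These $\ell^\sharp$ therefore form a dense subspace of $F$. Consequently, for $v\in F$, the variable $\hat v$ is an $L^2(\mu)$-limit of functions of $q(x)$, and has a version that is a Borel function of $q(x)$. We use these versions.

For orthonormal $v_j\in F$, the $\hat v_j$ then have the same joint law under $\nu$ as under $\mu^b$. By the Cameron–Martin formula, they are independent with laws $N(\langle b,v_j\rangle,1)$.

**Step 2: interlacing.** Let $B_F$ be the compression of $B$ to $F$. Let $\beta_1'\ge\beta_2'\ge\dots$ be its eigenvalues, with orthonormal eigenvectors $v_j$.

The space $F\cap\operatorname{span}(e_1,\dots,e_{r+j})$ has dimension at least $j$, and $\langle Bh,h\rangle\ge\beta_{r+j}|h|^2$ on it. The min–max principle gives
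$$\beta'_j\ge\beta_{r+j}.\tag{3}$$

**Step 3: comparison.** Fix a finite $n\le\dim E-r$. Under $\pi$, the vector $(\hat v_1,\dots,\hat v_n)$ has a density $e^{-V}$ with
$$V''\ge\operatorname{diag}\big((1-\beta_j')^{-1}\big)_{j\le n}\ge\operatorname{diag}(1+a_{r+j})_{j\le n}.$$
The first inequality is an equality in the setting of Theorem 1, and follows from Lemma 5 in the setting of Theorem 2(a). The second is (3).

By Step 1, the same vector is a shifted standard Gaussian under $\nu$. Lemma 6 shows that $(\pi,\nu)$ dominates the pair formed by the first $n$ coordinates of $(P_r,Q_r)$. Now (F3) gives (2). ∎

## 5. Proof of Theorem 1

We keep $m=0$.

**Part (a).** Complete $(e_i)$ to an orthonormal basis, using vectors in $\ker A$ if necessary. In these coordinates $\pi$ and $\nu_r$ are product measures. Their factors along $(e_i)_{i>r}$ are $P_r$ and $Q_r$, and all other factors agree. Hence
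$$\|s\pi-t\nu_r\|=\|sP_r-tQ_r\|\qquad\text{for all }s,t\ge0 .$$
Since $\nu_r\in\mathcal U_r$, part (a) follows from (2) and (F1).

**Part (b).** Each $R_\alpha$ is a strictly increasing function of $D_{f_\alpha}$, and $f_\alpha$ is strictly convex. So it suffices to treat $D_f$.

Let $\nu$ be a minimiser. The measure $f''$ charges every open interval in $(0,\infty)$, and the integrand in (F2) is continuous in $t$. Since the minimum is finite, (2) forces
$$\|\pi-t\nu\|=\|P_r-tQ_r\|\qquad\text{for all }t>0 .$$
By (F2), both KL divergences between $\pi$ and $\nu$ equal those of the tail pair. These are finite because $\sum a_i^2<\infty$. Thus $\nu\sim\pi$, and we are in the case $b\in E$ of Section 4.

Complete the $v_j$ to an orthonormal eigenbasis of $B_F$, and let $\xi$ be the resulting sequence of coordinates. Let $b_F$ be the projection of $b$ onto $F$. The function $k(\beta)=\frac12(-\beta-\log(1-\beta))$ is strictly increasing on $[0,1)$, and
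$$\sum_{i>r}k(\beta_i)=\mathrm{KL}(\pi\|\nu)\ \ge\ \mathrm{KL}(\xi_*\pi\|\xi_*\nu)=\tfrac12|b_F|^2+\sum_jk(\beta'_j).$$
By (3), equality holds. This has three consequences:

- $b_F=0$;
- $\beta'_j=\beta_{r+j}$ for all $j$, where $\beta_i=0$ for $i>\dim E$;
- $\pi$ and $\nu$ have the same conditional law given $\xi$, by the chain rule for KL.

We next show that $F$ is invariant under $B$. For the indices $j$ with $\beta'_j>0$, we construct inductively orthonormal vectors $h_j\in F$ with $Bh_j=\beta_j'h_j$.

Given $h_1,\dots,h_{j-1}$, a dimension count provides a unit vector
$$h\in F\cap\operatorname{span}(e_1,\dots,e_{r+j})$$
orthogonal to them. They are eigenvectors of $B_F$ for its $j-1$ largest eigenvalues, so $\langle Bh,h\rangle\le\beta_j'=\beta_{r+j}$. But $B-\beta_{r+j}I\ge0$ on the invariant space $\operatorname{span}(e_1,\dots,e_{r+j})$. Hence $Bh=\beta_{r+j}h$, and we take $h_j=h$.

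The $h_j$ span all eigenspaces of $B_F$ with nonzero eigenvalue. Any $v\in F$ orthogonal to all of them has $\langle Bv,v\rangle=0$, and so $Bv=0$. Thus $F$ is invariant under $B$, and so is $W_0$. Counting multiplicities, the nonzero eigenvalues of $B|_{W_0}$ are the nonzero terms among $\beta_1,\dots,\beta_r$.

It follows that the $W_0$-coordinates are independent of $\xi$ under $\pi$. By equality of the conditional laws, they are independent of $\xi$ under $\nu$ too, and have the same law as under $\pi$. Since $b_F=0$, the sequence $\xi$ is standard Gaussian under $\nu$. As $\nu\ll\mu$, these coordinates determine $\nu$. Therefore $\nu=N_E(0,(I+A_r)^{-1})$ for some choice of leading eigenvectors.

Conversely, every such measure is a minimiser by (a). The operator $A_r$ is independent of the choice exactly when $a_{r+1}=0$ or $a_r>a_{r+1}$.

**Part (c).** Suppose $\beta_{r+j}>0$. The space $\ker M\cap\operatorname{span}(e_1,\dots,e_{r+j})$ has dimension at least $j$. On it $(I+M)^{-1/2}h=h$, so
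$$\langle\Lambda_Mh,h\rangle=-\langle Bh,h\rangle\le-\beta_{r+j}|h|^2 .$$
By min–max, the $j$-th lowest eigenvalue of the compact operator $\Lambda_M$ is at most $-\beta_{r+j}$. Apply $\psi$, sum over $j$, and discard the remaining nonnegative terms.

If $I+M=(I+A_r)^{-1}$, then $\Lambda_M=-\sum_{i>r}\beta_i\,e_i\otimes e_i$, which gives equality. ∎

## 6. The upper bound

The next lemma uses the doubling and central-limit method from the theory of Brascamp–Lieb inequalities, which goes back to Ball and Lieb. Nakamura and Tsuji [12] developed it for centred densities with two-sided Hessian bounds; see also [13]. For $0<\alpha<1$, the reduction to Gaussians below is an instance of their saturation principle. We give a direct proof for all real $\alpha$.

**Lemma 7.** Let $\Gamma=\operatorname{diag}(c_1,\dots,c_n)\ge0$. Let $\mathcal P$ be the set of mean-zero probability densities $\rho=e^{-V}$ on $\mathbb R^n$ with $V$ finite and $I\le V''\le I+\Gamma$. For all $\rho\in\mathcal P$ and $\alpha\in\mathbb R$,
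$$R_\alpha(\rho\|\varphi)\le\sum_jg_\alpha(c_j).$$

*Proof.* We may assume that $1+\alpha c_j>0$ for all $j$, since otherwise the right side is infinite. Write $R(\rho)=R_\alpha(\rho\|\varphi)$.

*A maximiser exists.* For $e^{-V}\in\mathcal P$, the function $V$ is $C^1$, and $\nabla V$ is Lipschitz with constant $L=1+\max_jc_j$. Integration by parts gives $\int\nabla V\,\rho=0$ and $\int x\cdot\nabla V\,\rho=n$. Since $\rho$ has mean zero and $V''\ge I$,
$$\int|x|^2\rho\le\int x\cdot\big(\nabla V(x)-\nabla V(0)\big)\rho=n .$$
Therefore
$$|\nabla V(0)|=\Big|\int\big(\nabla V(0)-\nabla V(x)\big)\rho\Big|\le L\sqrt n .$$
The Hessian bounds and $\int\rho=1$ now bound $|V(0)|$ uniformly. Thus $\Psi=-\log(\rho/\varphi)$ satisfies
$$-K_0(1+|x|)\le\Psi(x)\le K_0(1+|x|)+\tfrac12x\cdot\Gamma x,\tag{4}$$
with $K_0$ independent of $\rho\in\mathcal P$.

By Arzelà–Ascoli and dominated convergence, $\mathcal P$ is compact for locally uniform convergence of $V$, and this convergence implies $L^1$ convergence of the densities. The value $R(\rho)$ equals
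$$\kappa^{-1}\log\int e^{-\alpha\Psi}\varphi,\qquad \int\Psi\varphi,\qquad\text{or}\qquad-\int\Psi e^{-\Psi}\varphi,$$
according as $\alpha\notin\{0,1\}$, $\alpha=0$ or $\alpha=1$. By (4) and $I+\alpha\Gamma>0$, dominated convergence shows that $R$ is finite and continuous on $\mathcal P$. Let $R^*$ be its maximum.

*Doubling.* Let $X_1,X_2$ be independent with density $\rho\in\mathcal P$, and put
$$U=(X_1+X_2)/\sqrt2,\qquad Y=(X_1-X_2)/\sqrt2 .$$
The joint density of $(U,Y)$ has potential
$$V\Big(\frac{u+y}{\sqrt2}\Big)+V\Big(\frac{u-y}{\sqrt2}\Big).$$
Its Hessian lies between $I$ and $(I+\Gamma)\oplus(I+\Gamma)$. By Lemma 5, the density $\rho^+$ of $U$ belongs to $\mathcal P$.

The conditional density $\rho_u$ of $Y$ given $U=u$ satisfies the Hessian bounds that define $\mathcal P$. It is even, so it has mean zero. Hence $\rho_u\in\mathcal P$ and $R(\rho_u)\le R^*$ for every $u$.

The measure $\varphi\otimes\varphi$ is invariant under this orthogonal change of variables. For $\kappa\ne0$ we therefore have
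$$e^{2\kappa R(\rho)}=\int\rho^+(u)^\alpha\,\varphi(u)^{1-\alpha}\,e^{\kappa R(\rho_u)}\,du .$$
For either sign of $\kappa$, this yields
$$2R(\rho)\le R(\rho^+)+R^*.\tag{5}$$
For $\alpha\in\{0,1\}$, the chain rule for KL gives (5) as well.

*Passage to a Gaussian.* By (5), if $\rho$ is a maximiser then so is $\rho^+$. Iterating, the law of the normalised sum of $2^k$ independent copies is a maximiser for every $k$. By compactness and the central limit theorem, some centred Gaussian in $\mathcal P$ is a maximiser.

Its precision is $I+\Gamma'$ with $0\le\Gamma'\le\Gamma$. The ordered eigenvalues $c'_j$ of $\Gamma'$ are at most those of $\Gamma$, and $g_\alpha$ is increasing. Hence
$$R^*=\sum_jg_\alpha(c'_j)\le\sum_jg_\alpha(c_j).\qquad∎$$

**Proof of Theorem 2(b).** Choose an orthonormal basis $(v_j)$ of $\{e_1,\dots,e_r\}^\perp$ with $Av_j=c_jv_j$. The nonzero $c_j$ are the nonzero $a_i$ with $i>r$.

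The measures $\pi$ and $\nu_r^\Phi$ are equivalent to $\mu$, and they have the same conditional law given $z=\sum_j\hat v_j(x)v_j$. So $R_\alpha(\pi\|\nu_r^\Phi)$ equals the divergence between the two laws of the sequence $(\hat v_j)_j$.

Consider the first $n$ of these coordinates. Under $\pi$, they have mean $m_n=(\langle m,v_j\rangle)_{j\le n}$. By Lemma 5, their density is $e^{-V}$ with
$$I\le V''\le\operatorname{diag}(1+c_j)_{j\le n}.$$
Under $\nu_r^\Phi$, their law is $N(m_n,I)$. After translating by $-m_n$, Lemma 7 bounds the divergence between these two laws by $\sum_{j\le n}g_\alpha(c_j)$. Now (F3) gives the claim.

Finally, for $\alpha\ge0$ the integrand in (1) is at most $t/2$, so $g_\alpha(a)\le a^2/4$. ∎

## 7. Proof of Proposition 4

Put
$$\Phi_\varepsilon(x)=\Psi(x_1,\varepsilon x_2),\qquad \Psi(s,t)=\tfrac14(s^2+t^2)+\tfrac12\cos s\,\sin t .$$
The Hessian of $\cos s\sin t$ has eigenvalues $-\sin(t\pm s)$. Hence $0\le\Psi''\le I$ and $0\le\Phi_\varepsilon''\le\operatorname{diag}(1,\varepsilon^2)$. Theorem 2(b) gives the bound $\varepsilon^4/4$.

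For the lower bound, let $\pi_0=N(0,\operatorname{diag}(2/3,1))$. The function $\exp(-t^2/4-\frac12\cos s\sin t)$ has a uniformly bounded second derivative in $t$. Taylor's formula gives, uniformly in $x$,
$$\frac{d\pi_\varepsilon}{d\pi_0}=1-\frac\varepsilon2\,x_2\cos x_1+O\big(\varepsilon^2(1+x_2^2)\big).$$
Under $\pi_\varepsilon$ we therefore have $\operatorname{Var}x_1\to2/3$, $\operatorname{Var}x_2\to1$, and
$$\operatorname{Cov}(\cos x_1,x_2)=-\frac\varepsilon2\operatorname{Var}_{\pi_0}(\cos x_1)+O(\varepsilon^2).\tag{6}$$
Also $\operatorname{Cov}(x_1,x_2)=0$, by the symmetry $x_1\mapsto-x_1$.

Let $\nu$ be a translate of a rank-one ridge measure. For some $\theta\in[-1,1]$, the coordinates
$$u=\sqrt{1-\theta^2}\,x_1+\theta x_2,\qquad v=-\theta x_1+\sqrt{1-\theta^2}\,x_2$$
are independent under $\nu$, with $v\sim N(b,1)$ for some $b$.

Gaussians maximise entropy at fixed variance. So any law $P$ on $\mathbb R$ with mean $\bar v$ and variance $\sigma^2$ satisfies
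$$2\,\mathrm{KL}(P\|N(b,1))\ge(\bar v-b)^2+\sigma^2-1-\log\sigma^2 .$$
Apply this to the law of $v$ under $\pi_\varepsilon$, and then to its conditional laws given $u$. Data processing and the chain rule give
$$2\,\mathrm{KL}(\pi_\varepsilon\|\nu)\ge\max\Big\{\operatorname{Var}v-1-\log\operatorname{Var}v,\ \ \operatorname{Var}\big(\mathbb E[v\mid u]\big)\Big\},\tag{7}$$
where all moments are taken under $\pi_\varepsilon$.

Suppose the claimed lower bound fails. Then there are a sequence $\varepsilon\to0$ and such measures $\nu_\varepsilon$ with $\mathrm{KL}(\pi_\varepsilon\|\nu_\varepsilon)=o(\varepsilon^2)$.

The first term in (7) gives $\operatorname{Var}v\to1$, and hence $\theta\to0$. The second term and Cauchy–Schwarz give
$$\operatorname{Cov}(u,v)=o(\varepsilon),\qquad \operatorname{Cov}(\cos u,v)=o(\varepsilon).$$
Since
$$\operatorname{Cov}(u,v)=\theta\sqrt{1-\theta^2}\,(\operatorname{Var}x_2-\operatorname{Var}x_1),$$
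we obtain $\theta=o(\varepsilon)$. Thus $u-x_1$ and $v-x_2$ are $o(\varepsilon)$ in $L^2(\pi_\varepsilon)$. It follows that $\operatorname{Cov}(\cos x_1,x_2)=o(\varepsilon)$, which contradicts (6). ∎

## 8. Scope

The approximations $\nu_r$ and $\nu_r^\Phi$ use the exact posterior mean. The low-rank mean problem of [3] is not treated here.

Theorem 2 needs a Gaussian prior and a convex $\Phi$, whereas the ridge bounds of [4–7] also cover other posteriors.

The lower bound in Theorem 2 holds for every divergence, while the sharp upper bound is proved for the Rényi family. For total variation, Pinsker's inequality gives
$$\tfrac12\|\pi-\nu_r^\Phi\|\le\Big(\tfrac18\sum_{i>r}a_i^2\Big)^{1/2}.$$
I do not know whether $\Phi''\le A$ implies $(P_r,Q_r)\succeq(\pi,\nu_r^\Phi)$.

## References

1. A. Spantini, A. Solonen, T. Cui, J. Martin, L. Tenorio, Y. Marzouk, *Optimal low-rank approximations of Bayesian linear inverse problems*, SIAM J. Sci. Comput. 37 (2015); arXiv:1407.3463.
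2. G. Carere, H. C. Lie, *Optimal low-rank posterior covariance approximation in linear Gaussian inverse problems on Hilbert spaces*, arXiv:2411.01112.
3. G. Carere, H. C. Lie, *Optimal low-rank posterior mean and distribution approximation in linear Gaussian inverse problems on Hilbert spaces*, Inverse Probl. Imaging (2026); arXiv:2503.24209.
4. O. Zahm, T. Cui, K. Law, A. Spantini, Y. Marzouk, *Certified dimension reduction in nonlinear Bayesian inverse problems*, Math. Comp. 91 (2022); arXiv:1807.03712.
5. M. T. C. Li, Y. Marzouk, O. Zahm, *Principal feature detection via φ-Sobolev inequalities*, arXiv:2305.06172.
6. M. T. C. Li, T. Cui, F. Li, Y. Marzouk, O. Zahm, *Sharp detection of low-dimensional structure in probability measures via dimensional logarithmic Sobolev inequalities*, arXiv:2406.13036.
7. R. Baptista, B. Hosseini, A. W. Hsu, *Approximating measures on function spaces: transport and truncation*, arXiv:2609.17802.
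8. V. I. Bogachev, *Gaussian Measures*, American Mathematical Society, 1998.
9. D. Blackwell, *Equivalent comparisons of experiments*, Ann. Math. Statist. 24 (1953), 265–272.
10. E. Torgersen, *Comparison of Statistical Experiments*, Cambridge University Press, 1991.
11. H. J. Brascamp, E. H. Lieb, *On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation*, J. Funct. Anal. 22 (1976), 366–389.
12. S. Nakamura, H. Tsuji, *The Gaussian correlation inequality for centered convex sets and the case of equality*, arXiv:2504.04337.
13. E. Milman, S. Nakamura, H. Tsuji, *The Gaussian conjugate Rogers–Shephard inequality*, arXiv:2602.07981.
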